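# Strong normalization of classical natural deduction with disjunction in two lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct, arithmetical proof that propositional classical natural deduction with →, ∧, ∨ and ⊥ is strongly normalizing under logical, permutative and classical reductions. The proof consists of one inductive definition and two short lemmas. It uses no translation, no marked terms, no reducibility candidates and no earlier normalization theorem. As a by-product, we show that permutative reductions reflect strong normalization of untyped terms, which answers a question of David and Nour.

## 1. Introduction

We prove the main theorem of David and Nour [2], for the same calculus and with all its reduction rules unrestricted.

> **Theorem.** Every typed term of the λμ-calculus with →, ∧, ∨ and ⊥ is strongly normalizing.

### Previous proofs

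*By continuation-passing translation.* De Groote [5] gave a translation into the simply typed λ-calculus. His proof had a gap, which Nakazawa and Tatsuta [11] repaired using augmentations. Ikeda and Nakazawa [7] use a translation that passes an additional "garbage" argument. These proofs need a translation of types and terms, a simulation theorem, and strong normalization of the target calculus.

*By direct induction.* The arithmetical proof in [2] uses an induction on a 5-tuple of integers, with a further induction inside it. It also needs a difficult theorem on permutative reductions, proved in an auxiliary calculus of marked terms. The authors report in [4] that the published proof of that theorem is incomplete and contains errors.

*By reducibility.* The proof of Nour and Saber [12] relies on the same difficult theorem. Matthes [10] uses a more elaborate notion of saturated set.

*By coding the connectives.* David and Nour [4] translate the calculus into the implicational λμ-calculus, and that into the λ-calculus. This proof is arithmetical, and they present it as much simpler than its predecessors. Besides the two simulations, it needs two auxiliary reduction rules, with postponement and commutation lemmas for them. Espírito Santo [6] follows a similar route for a related calculus.

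For intuitionistic systems there are short proofs by Joachimski and Matthes [8] and Wojdyga [14], and a proof by biorthogonality by Abel [1].

### What is new

The contribution is the proof. It needs none of the auxiliary constructions above. It has an untyped lemma, proved by induction on one integer, and a typed lemma, proved by induction on a type and a derivation.

The obstacle identified in [2] is the critical pair

$$(\mu b.P)\,[x_1.N_1,x_2.N_2]\,\varepsilon .$$

If the classical redex is taken as the head redex, their induction on types fails, because the type of $\mu b.P$ is unrelated to the type of the whole term. If the permutative redex is taken, the difficult theorem is needed.

We let $\mu b.P$ consume its *whole* stack of eliminations at once, however many case analyses the stack contains. We also treat the stack as an object with its own reductions. The type of $\mu b.P$ then plays no role in the induction, and permutative reductions are handled by counting the entries of the stack.

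Several ingredients are borrowed:

- The overall plan, an inductive set of terms shown closed under application and substitution, is that of Joachimski and Matthes [8]. Our rules for disjunction are adapted from theirs.
- Structural substitution of a sequence of arguments is used in the reducibility proofs [12, 13].
- Reducing stacks and counting their length appear in Lindley and Stark [9].
- Strengthening an induction to several classical variables at once is done in [2, 3].

## 2. The calculus

Types are built from atoms and $\bot$ using $\to,\wedge,\vee$. There are ordinary variables $x,y,\dots$ and classical variables $a,b,\dots$. *Terms* and *eliminators* are given by the following grammar, where $i\in\{1,2\}$:

$$
\begin{aligned}
M,N,P,Q&::=x\mid \lambda x.P\mid\langle P_1,P_2\rangle\mid\omega_iP\mid\mu a.P\mid(a\;P)\mid M\varepsilon,\\
\varepsilon&::=Q\mid\pi_i\mid[x_1.N_1,x_2.N_2].
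\end{aligned}
$$

We call $M\varepsilon$ an *application*. We call $\lambda x.P$, $\langle P_1,P_2\rangle$ and $\omega_iP$ *introductions*, and denote them by $I$. Terms are taken up to renaming of bound variables, and bound variables are always chosen fresh.

**Typing.** A context contains declarations $x:A$ and $a:\neg A$. The rules are the usual ones, with the ambient context left implicit:

- $x:A$ if this is declared.
- $\lambda x.P:A_1\to A_2$ if $P:A_2$ under $x:A_1$.
- $\langle P_1,P_2\rangle:A_1\wedge A_2$ if $P_1:A_1$ and $P_2:A_2$.
- $\omega_iP:A_1\vee A_2$ if $P:A_i$.
- $\mu a.P:A$ if $P:\bot$ under $a:\neg A$.
- $(a\;P):\bot$ if $a:\neg A$ is declared and $P:A$.
- $M\varepsilon:C$ if $M:A$ and $\varepsilon:A\Rightarrow C$.

Eliminators are typed as follows:

- $Q:(A_1\to A_2)\Rightarrow A_2$ if $Q:A_1$.
- $\pi_i:(A_1\wedge A_2)\Rightarrow A_i$.
- $[x_1.N_1,x_2.N_2]:(A_1\vee A_2)\Rightarrow C$ if $N_i:C$ under $x_i:A_i$ for $i=1,2$.

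**Reduction.** A step $\triangleright$ applies one of the following rules anywhere in a term:

$$
\begin{array}{lrcl}
\text{logical}&(\lambda x.P)Q&\triangleright&P[x:=Q]\\
&\langle P_1,P_2\rangle\pi_i&\triangleright&P_i\\
&(\omega_iP)[x_1.N_1,x_2.N_2]&\triangleright&N_i[x_i:=P]\\
\text{permutative}&M[x_1.N_1,x_2.N_2]\,\varepsilon&\triangleright&M[x_1.N_1\varepsilon,\,x_2.N_2\varepsilon]\\
\text{classical}&(\mu a.P)\varepsilon&\triangleright&\mu a.P[a:=^*\varepsilon]
\end{array}
$$

Here $[a:=^*\varepsilon]$ recursively replaces each subterm $(a\;N)$ by $(a\;N\varepsilon)$.

### Stacks

A *stack* $E=\varepsilon_1\cdot\ldots\cdot\varepsilon_n$ is an arbitrary finite list of eliminators. Its length is $|E|=n$. The empty stack is $\emptyset$, and the dot also denotes concatenation. We write $ME$ for the term $M\varepsilon_1\dots\varepsilon_n$.

For a fresh variable $z$, we write $E\triangleright E'$ if $zE\triangleright zE'$, and $E:A\Rightarrow C$ if $zE:C$ under $z:A$. Thus a step of a stack either takes place inside an entry, or lets an entry $[x_1.N_1,x_2.N_2]$ absorb the next one. It never increases the length.

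Every term is uniquely of the form $HE$, where $H$ is not an application. A step from $HE$ is a step of $H$, a step of $E$, or a *head step*, which contracts a logical or classical redex $H\varepsilon_1$. We write $r(I,E)$ for the result of a logical head step:

$$
\begin{aligned}
r(\lambda x.P,\;Q\cdot F)&=P[x:=Q]\,F,\\
r(\langle P_1,P_2\rangle,\;\pi_i\cdot F)&=P_i\,F,\\
r(\omega_iP,\;[x_1.N_1,x_2.N_2]\cdot F)&=N_i[x_i:=P]\,F.
\end{aligned}
$$

In all other cases $r(I,E)$ is undefined.

An *expression* $U$ is a term or a stack. If $U$ is a stack, $UE$ means $U\cdot E$. The *result type* of a term $U:C$, or of a stack $U:B\Rightarrow C$, is $C$.

We say that $U$ is SN if the lengths of its reduction sequences are bounded, and then write $\eta(U)$ for the maximal length. This excludes infinite reductions. The converse holds by König's lemma.

### Substitution

For a finite set $X$ of classical variables, $[X:=^*E]$ recursively replaces each subterm $(a\;N)$ with $a\in X$ by $(a\;NE)$. Let $\theta$ range over substitutions $[x:=N]$ and $[X:=^*E]$. We use the following routine facts, each verified by structural induction.

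**(F1)** If $y$ and $b$ do not occur in $\theta$, then
$$P[y:=Q]\theta=P\theta[y:=Q\theta],\qquad P[b:=^*F]\theta=P\theta[b:=^*F\theta].$$
If $b$ is not free in $F$, then $P[b:=^*F][b:=^*E]=P[b:=^*F\cdot E]$.

**(F2)** If $U\triangleright U'$, then $U\theta\triangleright U'\theta$. If $\theta'$ results from $\theta$ by a step of $N$ or $E$, then $U\theta\triangleright^*U\theta'$.

**(F3)** Substituting $N:A$ for $x:A$ preserves typing. If $E:A\Rightarrow C$, and the variables in $X$ have type $\neg A$ and are not free in $E$, then $[X:=^*E]$ preserves typing once these variables are redeclared with type $\neg C$.

## 3. The proof

An expression is **good** if it has a finite derivation by the following rules. Types play no part in this definition.

| Rule | Conclusion | Premises |
|---|---|---|
| (nil) | $\emptyset$ | none |
| (arg) | $Q\cdot F$ | $Q$ and $F$ |
| (proj) | $\pi_i\cdot F$ | $F$ |
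| (case) | $[x_1.N_1,x_2.N_2]\cdot F$ | $N_1F$ and $N_2F$ |
| (var) | $xF$ | $F$ |
| (con) | an introduction, or $(a\;P)$ | its immediate subterms |
| (β) | $IF$, where $r(I,F)$ is defined | $I$, $F$ and $r(I,F)$ |
| (μ) | $(\mu b.P)F$ | $F$ and $P[b:=^*F]$ |

We call $F$ the *tail* of the rule. It may be empty, except in (β). For (nil) and (con) we take the tail to be empty. By the convention on bound variables, $x_1,x_2$ in (case) and $b$ in (μ) are not free in $F$. Derivations are invariant under permuting variable names, so the choice of fresh names is immaterial.

An expression is the conclusion of at most one rule. Hence *the premises of a good expression are good*.

### Lemma 1. *Good expressions are SN.*

*Proof.* Consider an instance of a rule with conclusion $U$, tail $F$, and premises $V_1,\dots,V_k$ that are SN. Define its *weight* as

$$w=|F|+\eta(V_1)+\dots+\eta(V_k).$$

It suffices to show that $U$ is SN with $\eta(U)\le w$. We use induction on $w$. Given $U\triangleright U'$, we must show that $U'$ is SN with $\eta(U')<w$.

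If the step is the head step in (β), then $U'$ is a premise and $|F|\ge1$, so we are done. In each of the three remaining cases, $U'$ is the conclusion of an instance of the same rule with SN premises and smaller weight, so the induction hypothesis applies.

1. *The step is inside one component of the conclusion*, namely $Q$, $N_i$, $I$, $P$, the tail $F$, or an immediate subterm in (con). The tail does not get longer. By (F2), each premise makes zero or more steps, and at least one premise makes a step. For the premise $r(I,F)$, note that it is unchanged when the first entry of $F$ absorbs the second, because $(N_i\varepsilon)[x_i:=P]=N_i[x_i:=P]\,\varepsilon$.

2. *The rule is* (case), $F=\varepsilon\cdot F'$, *and* $U'=[x_1.N_1\varepsilon,x_2.N_2\varepsilon]\cdot F'$. The premises are unchanged and the tail is shorter.

3. *The rule is* (μ), $F=\varepsilon\cdot F'$, *and* $U'=(\mu b.P[b:=^*\varepsilon])F'$. The first premise becomes $F'$, and $\eta(F')\le\eta(F)$. The second premise is unchanged by (F1). The tail is shorter. ∎

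We record three properties of the rules, which can be read off the table using (F1) and (F3).

**(R1)** If the conclusion is typed, so are the premises, in a context extended by the relevant bound variables. The premises $F$, $N_iF$ and $r(I,F)$ have the same result type $D$ as the conclusion. In the premise $P[b:=^*F]$, the variable $b$ has type $\neg D$.

**(R2)** Applying $\theta$ to the conclusion and premises of a rule gives an instance of the same rule. There are two exceptions: the conclusion $xF$ when $\theta=[x:=N]$, and the conclusion $(a\;P)$ when $\theta=[X:=^*E]$ with $a\in X$.

**(R3)** In (arg), (proj), (case), (var) and (β), replacing the tail $F$ by $F\cdot E$ appends $E$ to the conclusion and to the premises $F$, $N_iF$ and $r(I,F)$. The other premises are unchanged.

### Lemma 2. *For every type $A$, the following hold in every context.*

- **App($A$).** *If $M:A$ and $E:A\Rightarrow C$ are good, then $ME$ is good.*
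- **Sub($A$).** *If $U$ is typed and good, $x:A$, and $N:A$ is good, then $U[x:=N]$ is good.*

*Proof.* We use induction on $A$, proving App($A$) first.

**Proof of App($A$).** Fix a good stack $E:A\Rightarrow C$, typed in a context $\Gamma$. We may assume $E\ne\emptyset$. Then $A\neq\bot$, since $\bot$ has no eliminator.

> **Claim.** Let $U$ be good and typed in a context $\Delta\supseteq\Gamma$. Let $X$ be a set of classical variables declared with type $\neg A$ in $\Delta\setminus\Gamma$, and write $U^X$ for $U[X:=^*E]$. Then:
>
> (i) $U^X$ is good;
>
> (ii) if $U$ has result type $A$, then $U^XE$ is good.

App($A$) is (ii) with $U=M$ and $X$ empty. We prove the claim by induction on the derivation that $U$ is good, for all typings and all $X$ at once. By (R1), the induction hypothesis applies to the premises.

*Rule* (nil). Here $U^X=\emptyset$ and $U^XE=E$, and both are good.

*Rules* (arg), (proj), (case), (var), (β). Apply the induction hypothesis to the premises, and then apply the same rule. This gives (i) by (R2), and (ii) by (R1)–(R3).

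*Rule* (μ), *with* $U=(\mu b.P)F$. Part (i) follows from (R2) in the same way. For (ii), we derive
$$U^XE=(\mu b.P^X)(F^X\cdot E)$$
by (μ). The first premise, $F^X\cdot E$, is good by (ii) for $F$. By (F1), the second premise is
$$P^X[b:=^*F^X\cdot E]\;=\;(P[b:=^*F])^X[b:=^*E]\;=\;(P[b:=^*F])^{X\cup\{b\}}.$$
By (R1), $b$ has type $\neg A$ in $P[b:=^*F]$. So this premise is good by (i) for $P[b:=^*F]$ and the set $X\cup\{b\}$.

*Rule* (con), *with* $U=(a\;P)$. Part (ii) is vacuous because $A\ne\bot$. If $a\notin X$, then $U^X=(a\;P^X)$, which is good by (i) for $P$. If $a\in X$, then $P:A$ and $U^X=(a\;P^XE)$, which is good by (ii) for $P$.

*Rule* (con), *with $U$ an introduction.* Part (i) follows from (R2) and the induction hypothesis. For (ii), put $I=U^X$. This is a good introduction, and it has type $A$ by (F3). Since $E:A\Rightarrow C$ is nonempty, $r(I,E)$ is defined. By (β), it remains to show that $r(I,E)$ is good. We use the fact that the premises of $I$ and $E$ are good, together with the induction hypothesis on types.

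- If $A=A_1\to A_2$, then $I=\lambda x.P$ and $E=Q\cdot F$, with $P,Q,F$ good. So $P[x:=Q]$ is good by Sub($A_1$), and $r(I,E)=P[x:=Q]F$ is good by App($A_2$).
- If $A=A_1\wedge A_2$, then $I=\langle P_1,P_2\rangle$ and $E=\pi_i\cdot F$, with $P_i,F$ good. So $r(I,E)=P_iF$ is good by App($A_i$).
- If $A=A_1\vee A_2$, then $I=\omega_iP$ and $E=[x_1.N_1,x_2.N_2]\cdot F$, with $P$ and $N_iF$ good. So $r(I,E)=(N_iF)[x_i:=P]$ is good by Sub($A_i$).

This proves the claim.

**Proof of Sub($A$).** We use induction on the derivation that $U$ is good. By (R1) and (R2), only the case $U=xF$ needs an argument. There $F[x:=N]$ is good by the induction hypothesis, and it has a type $A\Rightarrow D$ by (F3). So $U[x:=N]=N\,(F[x:=N])$ is good by App($A$). ∎

### Proof of the Theorem

By Lemma 1, it suffices to show that every typed term is good. We use induction on the term.

A variable is good by (nil) and (var). Introductions and terms $(a\;P)$ are good by (con). A term $\mu b.P$ is good by (μ) with empty tail. For an application $M\varepsilon$, the one-entry stack $\varepsilon$ is good by (arg), (proj) or (case) with empty tail. Then $M\varepsilon$ is good by Lemma 2. ∎

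The statements "$U$ is good" and "$U$ is SN" assert the existence of a finite derivation and of a numerical bound, respectively. Every induction above is therefore on an arithmetical statement, and the proof can be formalized in first-order Peano arithmetic.

## 4. A by-product: permutative reductions reflect SN

This section is not needed for the Theorem.

The difficult theorem of [2] (Theorem 3.2 there) states that $M[x_1.N_1,x_2.N_2]\,\varepsilon F$ is SN whenever $M[x_1.N_1\varepsilon,x_2.N_2\varepsilon]\,F$ is. It assumes that no entry of $\varepsilon\cdot F$, except possibly the last, is a case analysis. The final remark of [2] asks whether this assumption can be dropped. For typed terms this follows from the Theorem. We show that it can be dropped for all terms, and that the step may occur at any position.

**Proposition.** *Let $U$ be any expression, typed or not. If $U$ reduces to $U'$ by permutative steps and $U'$ is SN, then $U$ is SN.*

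*Proof.* Extend the definition of goodness by one rule for ill-typed applications:

> (stuck) Conclude $HF$ from $H$ and $F$, when $F\ne\emptyset$ and $H$ is either of the form $(a\;P)$ or an introduction with $r(H,F)$ undefined.

Every expression is now the conclusion of exactly one rule. Lemma 1 still holds. Indeed, only its case 1 arises for (stuck), and steps preserve both the outer constructor of $H$ and the kind of the first entry of $F$.

Conversely, every SN expression $W$ is good, by lexicographic induction on $\eta(W)$ and the size of $W$. Here size counts the nodes of the syntax tree, and a stack $F$ has size one less than $zF$. Each premise of $W$ is either a proper part of $W$, or a part (possibly the whole) of an expression reached from $W$ in at least one step. For $N_iF$ and $P[b:=^*F]$, that expression is reached in $|F|$ steps. So each premise is SN and lexicographically smaller than $W$.

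It remains to show that if $U$ reduces to a good $U'$ by permutative steps, then $U$ is good. We use induction on the derivation of $U'$. A permutative step falls under case 1 or case 2 in the proof of Lemma 1, and (F2) also holds for permutative steps alone. So $U$ and $U'$ are conclusions of the same rule, and each premise of $U$ reduces to the corresponding premise of $U'$ by zero or more permutative steps. By the induction hypothesis the premises of $U$ are good, and hence so is $U$. ∎
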